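\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Main}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\title[Almost sure convergence rates]{Almost sure convergence rates in selection problems for degenerate viscous Hamilton--Jacobi equations}
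\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vanishing discount limit for convex Hamilton--Jacobi equations can be arbitrarily slow. We prove that this is exceptional. For a convex Hamiltonian and an arbitrarily degenerate diffusion on $\T^n$, and for almost every potential of class $C^k$, the error is $O(\lambda^\alpha)$ for all $\alpha<1/(k+n-1)$. Nothing is assumed about the underlying dynamics. No exponent above $1/(k-1)$ holds in this generality, and for analytic potentials the optimal almost sure rate is $1/|\log\lambda|$. The proof rests on an exact criterion: when the projected Mather measure is unique, the rate is the modulus of differentiability of the ergodic constant as a function of the potential. We also obtain almost sure algebraic rates for the vanishing viscosity limit of the ergodic problem and for the large time limit.
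\end{abstract}

\maketitle

\section{Introduction}
This paper is about the speed at which approximation procedures converge to solutions of the ergodic problem
\begin{equation}\label{E}\tag{E}
H(x,Du)+W(x)=\tr\big(A(x)D^2u\big)+c(W)\quad\text{in }\T^n .
\end{equation}
The Hamiltonian $H$ is convex in the momentum, and the matrix $A(x)$ is positive semidefinite and may vanish identically. The number $c(W)$ is the ergodic constant of the potential $W$. Our main object is the discounted approximation, in the general form studied by Chen and Zhu \cite{CZ}:
\begin{equation}\label{El}\tag{E$_\lambda$}
f(x,\lambda u_\lambda)+H(x,Du_\lambda)+W(x)+\lambda V(x)=\tr\big(A(x)D^2u_\lambda\big)+c(W)\quad\text{in }\T^n .
\end{equation}
The classical case is $f(x,r)=r$ and $V=0$. The solutions are known to converge as $\lambda\to0^+$, and we ask: \emph{how fast do they converge, and what determines the rate?}

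The discounted approximation of \eqref{E} goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Convergence of the whole family was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} for $A=0$, by Mitake and Tran \cite{MT} for scalar diffusions, and by Ishii, Mitake and Tran \cite{IMT} for fully nonlinear equations. Chen and Zhu \cite{CZ} treated \eqref{El} and described the limit through generalized Mather measures. These proofs use compactness and give no rate.

Rates are known only in special situations. Mitake and Soga \cite{MS} obtained error estimates for first-order equations under dynamical assumptions. Chen and Zhu proved the rate $O(\lambda)$ for a potential $V$ built from the limit itself, and pointed to the general case as an open problem \cite[Remark 1.4]{CZ}. For Tonelli Hamiltonians with $A=0$, Ni \cite{Ni} proved the sharp rates $O(\lambda)$ and $O(\lambda|\log\lambda|)$ when the Aubry set consists of finitely many hyperbolic equilibria and periodic orbits. He also gave smooth one-dimensional examples in which the convergence is arbitrarily slow.

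The situation is similar for the other two standard procedures. The vanishing viscosity limit of \eqref{E} exists under hyperbolicity and nondegeneracy conditions \cite{JKM,AIPS}, but can fail to exist in general \cite{LTY}; see also \cite{MNT}. The large time limit exists under suitable strict convexity assumptions \cite{Fathi,CGMT,LN}, and rates for it have been derived from information on the Aubry set, as in \cite{ISM,CZ2}.

Ni's examples exclude a rate valid for all data, so the natural goal is a rate for typical data. As observed in \cite{Ni}, Ma\~n\'e's conjecture would give the rate $O(\lambda)$ for generic Tonelli Hamiltonians when $A=0$. We follow a different route, which needs no description of the minimizing dynamics. It works in every dimension, in every class $C^k$, and for every degenerate diffusion.

\subsection{Main Results}
We use the following assumptions.
\begin{itemize}
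\item[\textbf{(H1)}] $H\in C^2(\T^n\times\R^n)$ is convex and superlinear in $p$, uniformly in $x$, and $|D_xH|\le\gamma(1+|H|)$ for some $\gamma>0$.
\item[\textbf{(H2)}] $A=(a_{ij})\in C^2(\T^n)$ is symmetric and positive semidefinite.
\item[\textbf{(H3)}] $V\in\Lip(\T^n)$, and $f\in C^{1,1}_{\rm loc}(\T^n\times\R)$ satisfies $\partial_rf>0$ and $f(\cdot,0)=0$.
\end{itemize}
Solutions, subsolutions and supersolutions are always Lipschitz functions and are understood in the viscosity sense. We write $\|\phi\|_{\Lip}=\|\phi\|_\infty+\Lip(\phi)$ and
\[
F[u]:=H(x,Du)-\tr\big(A(x)D^2u\big).
\]

The map $c$ extends to a convex function on $C(\T^n)$; see Section \ref{sec2}. We denote by $\cM(W)$ its subdifferential at $W$. This is the set of probability measures $\mu$ on $\T^n$ such that
\[
c(W+\phi)\ge c(W)+\int\phi\diff\mu\quad\text{for all }\phi\in C(\T^n).
\]
By the variational formula for the ergodic constant, these are the projected generalized Mather measures of $H+W$. Our proofs use only the definition just given. If $\cM(W)=\{\mu\}$, then solutions of \eqref{E} are unique up to constants (Proposition \ref{stab}). In that case $u_0$ denotes the solution normalized by
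\begin{equation}\label{norm}
\int\big(\partial_rf(x,0)\,u_0+V\big)\diff\mu=0 .
\end{equation}

``Almost every'' is meant in the sense of prevalence \cite{Chr,HSY}. A property holds for \emph{almost every} element of a separable Banach space $X$ if it holds on a Borel set $\mathcal G$ for which some $X$-valued random variable $\Gamma$ satisfies
\[
\mathbb P(W_0+\Gamma\in\mathcal G)=1\quad\text{for every }W_0\in X .
\]
Such sets are dense. We take $X=C^k(\T^n)$ with an integer $k\ge1$, or the space $X=\cA_\rho$, $\rho>0$, of real analytic functions with finite norm $\sum_{\ell\in\Z^n}|\widehat W(\ell)|e^{\rho|\ell|}$. Here $|\ell|=\max_i|\ell_i|$.

\begin{Main}\label{T1}
Assume {\rm(H1)--(H2)}. For almost every $W\in C^k(\T^n)$, the set $\cM(W)$ is a singleton and, for all $f$ and $V$ satisfying {\rm(H3)},
\[
\|u_\lambda-u_0\|_\infty=O(\lambda^{\alpha})\quad\text{as }\lambda\to0^+,\qquad\text{for every }\alpha<\frac1{k+n-1}.
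\]
For almost every $W\in\cA_\rho$, the same holds with the rate $O(1/|\log\lambda|)$.
\end{Main}

The random variable $\Gamma$ in Theorem \ref{T1} is an explicit Gaussian Fourier series which does not depend on $H$ or $A$. The exceptional set does not depend on $f$ or $V$.

The second result identifies the rate for an individual potential. Set
\begin{gather*}
S_W(\phi):=c(W+\phi)+c(W-\phi)-2c(W),\\
\varpi_W(t):=t^{-1}\sup\{S_W(\phi):\|\phi\|_{\Lip}\le t\}.
\end{gather*}
Thus $\varpi_W$ is the modulus of differentiability of $c$ at $W$. We call a nondecreasing function $\vartheta:(0,\infty)\to(0,\infty)$ a \emph{gauge} if $\vartheta(0^+)=0$ and $t^{-a}\vartheta(t)$ is nonincreasing for some $a\in(0,1)$. Examples are $t^\alpha$ with $0<\alpha<1$, and $1/\log(e^2+1/t)$.

\begin{Main}\label{T2}
Assume {\rm(H1)--(H2)}. Let $W\in\Lip(\T^n)$ and let $\vartheta$ be a gauge. The following are equivalent.
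\begin{enumerate}[\rm(a)]
\item $\varpi_W(t)=O(\vartheta(t))$ as $t\to0^+$.
\item $\cM(W)$ is a singleton, and $\|u_\lambda-u_0\|_\infty=O(\vartheta(\lambda))$ for all $f,V$ satisfying {\rm(H3)}.
\item $\cM(W)$ is a singleton, and $\|u_\lambda-u_0\|_\infty=O(\vartheta(\lambda))$ for $f(x,r)=r$ and all $V\in\Lip(\T^n)$.
\end{enumerate}
\end{Main}

For instance, let $A=0$, $W=0$ and $H=|p|^2-U(x)$, where $U\ge0$ is smooth, vanishes only at $0$, and is comparable to $|x|^{2q}$ near $0$, with $q\ge2$. Then $c(\phi)=\max(\phi-U)$, and Theorem \ref{T2} gives the rate $\lambda^{1/(2q-1)}$ for all $f$ and $V$. The same exponent appears as a lower bound in the finite-order examples of \cite{Ni}.

The method applies to other procedures as well.

\begin{Main}\label{T3}
Assume {\rm(H1)--(H2)}. For almost every $W\in C^k(\T^n)$, the following hold for every $0<\beta<1/(k+n)$ and every solution $u$ of \eqref{E}.
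\begin{enumerate}[\rm(i)]
\item For each $L>0$ there is $C$ such that $\osc(w-u)\le C\eta^\beta$ whenever $\eta\in(0,1]$, $\Lip(w)\le L$ and $-\eta\le F[w]+W-c(W)\le\eta$.
\item If $u^\vep$ solves $F[u^\vep]-\vep\Delta u^\vep+W=c^\vep$ for a constant $c^\vep$ and $\vep\in(0,1]$, then
\[
\osc(u^\vep-u)\le C\vep^{\beta/2}.
\]
\item Suppose that $k\ge2$, $D^2_{pp}H$ is positive definite, and $g\in C^2(\T^n)$. Let $v$ solve
\begin{equation}\label{C}
v_t+F[v]+W=c(W)\quad\text{in }\T^n\times(0,\infty),\qquad v(\cdot,0)=g .
\end{equation}
Then there is a constant $c_g$ such that $\|v(\cdot,t)-u-c_g\|_\infty\le Ct^{-\beta/2}$ for $t\ge2$.
\end{enumerate}
\end{Main}

Finally, the loss of rate for smoother potentials in Theorem \ref{T1} is unavoidable, already for the classical discounted equation.

\begin{Main}\label{T4}
Let $n\ge2$, $f(x,r)=r$ and $V=0$. Consider either of the following cases:
\begin{enumerate}[\rm(i)]
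\item $X=C^k(\T^n)$ with $k\ge3$, and $\vartheta(\lambda)=\lambda^\alpha$ with $\alpha>1/(k-1)$;
\item $X=\cA_\rho$, and $\vartheta$ is a positive function with $\vartheta(\lambda)=o(1/|\log\lambda|)$.
\end{enumerate}
There are a smooth $H$ and a constant $A$ satisfying {\rm(H1)--(H2)}, and an open ball of $X$, such that for almost every $W$ in this ball the limit $u_0$ of $u_\lambda$ satisfies
\[
\limsup_{\lambda\to0^+}\frac{\|u_\lambda-u_0\|_\infty}{\vartheta(\lambda)}=\infty .
\]
\end{Main}

\begin{Rem}[Sharpness]
For $n\ge2$, the analytic rate in Theorem \ref{T1} is therefore optimal. For $k\ge3$, the best exponent in $C^k$ lies between $1/(k+n-1)$ and $1/(k-1)$; we do not determine its exact value. The Hamiltonians in Theorem \ref{T4} are not strictly convex, and better rates may hold for Tonelli Hamiltonians. Our results give no rate for the exceptional potentials that have several projected Mather measures.
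\end{Rem}

\begin{Rem}[Earlier results on typical uniqueness]
Generic uniqueness of the Mather measure is due to Ma\~n\'e \cite{Mane}; see also \cite{BC}. Morris \cite{Morris} proved prevalent uniqueness in ergodic optimization. These results correspond to $\varpi_W(0^+)=0$, and Proposition \ref{gauss} below is a quantitative form of them. For games on finite graphs, Loff and Skomra \cite{LS} used random rewards to bound a condition number and the Blackwell discount threshold.
\end{Rem}

\subsection{Outline of the Proof}
Section \ref{sec2} collects a priori estimates and a maximum principle for three functions, which expresses the convexity of $F$.

The first step, in Section \ref{sec3}, is to transfer regularity from the ergodic constant to the solutions. Given two approximate solutions, we use their difference as a new potential. The maximum principle then bounds the oscillation of this difference by $\varpi_W$, plus a small multiple of the same oscillation at a larger scale. An iteration of Campanato type removes the second term with no loss in the rate. This quantifies, for a unique measure, the comparison principle \cite[Theorem 2]{CZ}.

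The second step, in Section \ref{sec4}, is to estimate $\varpi_W$ for Gaussian potentials. The difficulty is that the potentials used in the first step depend on $W$ in an unknown way. We therefore need to control second differences of $c$ in all directions at once. Convexity allows this on each space of trigonometric polynomials.

The third step, in Section \ref{sec5}, is needed only for Theorem \ref{T3}(iii). There we bound the time oscillation of solutions of \eqref{C} by the nonlinear adjoint method. The main theorems are proved in Section \ref{sec6}.

\section{A priori Estimates and a Maximum Principle}\label{sec2}
Assumptions (H1)--(H2) are in force from now on.

\subsection{Lipschitz Estimates}
The matrix $\Sigma:=A^{1/2}$ is Lipschitz, with a constant controlled by $\|A\|_{C^2}$ \cite[Theorem 5.2.3]{SV}. The same bound holds for $(A+\vep I_n)^{1/2}$, $\vep\in[0,1]$. We use the following known facts.

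\begin{Pro}\label{known}
Let $\|W\|_{\Lip}\le M$.
\begin{enumerate}[\rm(1)]
\item For $\vep\in[0,1]$ there is a unique constant $c^\vep$ for which $F[u]-\vep\Delta u+W=c^\vep$ has a solution. All solutions have a Lipschitz bound depending only on $H$, $A$ and $M$.
\item Under {\rm(H3)} there is $\lambda_0>0$ such that \eqref{El} has a unique solution for $\lambda\in(0,\lambda_0]$, and $\sup_{\lambda\le\lambda_0}\|u_\lambda\|_{\Lip}<\infty$.
\end{enumerate}
\end{Pro}

Indeed, \cite[Theorem 2.1]{CZ} bounds the Lipschitz constant of a continuous solution of $f(x,\delta u)+F[u]+\delta V=0$. The bound depends only on $H$, $\|\Sigma\|_{\Lip}$, $\|\delta V\|_{\Lip}$ and the $C^1$ norm of $f$ on $\{|r|\le\delta\|u\|_\infty\}$. So $W$ can be included in the term $\delta V$. Existence in (1) follows by the discounted approximation. The bound for an arbitrary solution follows by adding and subtracting $\delta u$ with $\delta$ small. Part (2) is \cite[Theorem 2.4]{CZ}. Its proof uses this estimate and Perron's method with barriers $u\pm\text{const}$, and does not use strict convexity.

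\subsection{A Maximum Principle for Three Functions}
Regard $w\in\Lip(\T^n)$ as a periodic function, and for $\tau\in(0,1]$ set
\[
w^\tau(x)=\sup_{y\in\R^n}\Big\{w(y)-\frac{|x-y|^2}{2\tau}\Big\},\qquad w_\tau=-(-w)^\tau .
\]
If $\Lip(w)\le L$, then $w^\tau$ is semiconvex, $\Lip(w^\tau)\le L$ and $0\le w^\tau-w\le L^2\tau$. The next lemma is standard.

\begin{Lem}\label{conv}
Let $\Lip(w)\le L$, $g\in C(\T^n)$ and $\vep\ge0$. If $F[w]-\vep\Delta w\le g$, then
\[
F[w^\tau]\le\max_{|y-x|\le2L\tau}g(y)+C\Big(\tau+\frac\vep\tau\Big),
\]
where $C$ depends only on $H$, $A$ and $L$. The symmetric statement holds for supersolutions and $w_\tau$.
\end{Lem}

\begin{proof}
Let $w^\tau-\varphi$ have a local maximum at $x$, with $\varphi\in C^2$, and let $y$ attain the supremum in $w^\tau(x)$. Then $|x-y|\le2L\tau$. By \cite[Theorem 3.2]{CIL}, we have $p:=D\varphi(x)=(y-x)/\tau$, and there are symmetric matrices $Y$ and $X\preceq D^2\varphi(x)$ such that $(p,Y)\in\overline J^{2,+}w(y)$ and
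\[
\begin{pmatrix}Y&0\\0&-X\end{pmatrix}\preceq\frac3\tau\begin{pmatrix}I_n&-I_n\\-I_n&I_n\end{pmatrix}.
\]
Hence $\tr Y\le3n/\tau$ and
\[
\tr(A(y)Y)-\tr(A(x)X)\le3\tau^{-1}|\Sigma(x)-\Sigma(y)|^2\le C\tau .
\]
Also $|H(x,p)-H(y,p)|\le C\tau$. The subsolution inequality for $w$ at $y$ gives the claim.
\end{proof}

\begin{Lem}\label{three}
Suppose that $F[w_1]\le g_1$, $F[w_2]\le g_2$ and $F[w_3]\ge g_3$, with $g_i$ continuous. For each $\kappa>0$, the function $w_1+\kappa w_2-(1+\kappa)w_3$ has a global maximum point at which
\[
g_1+\kappa g_2-(1+\kappa)g_3\ge0 .
\]
\end{Lem}

\begin{proof}
The function $\Psi=w_1^\tau+\kappa w_2^\tau-(1+\kappa)(w_3)_\tau$ is semiconvex. Let $x_\tau$ be a maximum point. By Alexandrov's theorem and Jensen's lemma \cite[Appendix]{CIL}, there are points $x_i\to x_\tau$ at which the three convolutions are twice differentiable, with $D\Psi(x_i)\to0$ and $D^2\Psi(x_i)\preceq o(1)I_n$. At these points the convexity of $H$ gives
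\[
F[w_1^\tau]+\kappa F[w_2^\tau]-(1+\kappa)F[(w_3)_\tau]\ge-C|D\Psi|-\tr(AD^2\Psi)\ge-o(1).
\]
Estimate the left side by Lemma \ref{conv} with $\vep=0$. Then let $i\to\infty$, and let $\tau\to0$ along a sequence for which $x_\tau$ converges.
\end{proof}

\subsection{The Ergodic Constant}
Lemma \ref{three} with $w_1=w_2$ shows that, for a constant $a$,
\begin{equation}\label{const}
F[w]+W\le a\ \Longrightarrow\ c(W)\le a,\qquad F[w]+W\ge a\ \Longrightarrow\ c(W)\ge a .
\end{equation}
So $c$ is nondecreasing. It also commutes with the addition of constants, and hence is $1$-Lipschitz for $\|\cdot\|_\infty$. Applying Lemma \ref{three} to solutions for the potentials $W_1$, $W_2$ and $(W_1+\kappa W_2)/(1+\kappa)$ shows that $c$ is convex. These properties pass to its continuous extension to $C(\T^n)$. In particular, $\cM(W)$ is nonempty and consists of probability measures.

The function $S_W$ is convex, even, $2$-Lipschitz for $\|\cdot\|_\infty$, and vanishes at $0$. Hence $\varpi_W$ is nondecreasing. For a fixed $\mu\in\cM(W)$ set
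\[
R(\phi):=c(W+\phi)-c(W)-\int\phi\diff\mu .
\]
Since $R\ge0$ and $S_W(\phi)=R(\phi)+R(-\phi)$, we have
\begin{equation}\label{R}
0\le R(\phi)\le t\,\varpi_W(t)\qquad\text{if }\|\phi\|_{\Lip}\le t .
\end{equation}
We also have
\begin{equation}\label{single}
\varpi_W(0^+)=0\quad\Longleftrightarrow\quad\cM(W)\text{ is a singleton}.
\end{equation}
Indeed, $S_W(\phi)\ge\int\phi\diff(\mu-\mu')$ for $\mu,\mu'\in\cM(W)$, which gives one implication. Conversely, a continuous convex function with a single subgradient at $W$ is G\^ateaux differentiable there. Thus $S_W(t\phi)/t\downarrow0$ as $t\downarrow0$. By Dini's theorem, this is uniform on the unit ball of $\Lip(\T^n)$, which is compact in $C(\T^n)$.

\section{Stability of Solutions of the Ergodic Problem}\label{sec3}
Fix $W\in\Lip(\T^n)$ and $\mu\in\cM(W)$. Write $\varpi=\varpi_W$ and
\[
G[w]:=F[w]+W-c(W),\qquad\phi^\circ:=\phi-\int\phi\diff\mu .
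\]
For $\phi\in\Lip(\T^n)$, a \emph{$\phi$-solution} is a solution of \eqref{E} with potential $W+\phi$. Equivalently, it solves $G[v]=R(\phi)-\phi^\circ$.

\subsection{The Key Inequality}

\begin{Lem}\label{key}
Suppose that $G[w]\le g$ and $G[w']\ge g'$, with $g,g'$ continuous, and put $z=(w-w')^\circ$. Let $\kappa,t>0$ and $\chi\in\Lip(\T^n)$, and let $v$ be a $\phi$-solution for $\phi=tz+\chi$. Then
\[
\max z\le\kappa\osc(v-w')+\frac{R(\phi)}t+\frac1{\kappa t}\max\big(g-(1+\kappa)g'-\kappa\chi^\circ\big).
\]
\end{Lem}

\begin{proof}
Apply Lemma \ref{three} to $(w,v,w')$. We obtain a maximum point $\bar x$ of $z+\kappa(v-w')$ at which
\[
g+\kappa\big(R(\phi)-tz-\chi^\circ\big)-(1+\kappa)g'\ge0 .
\]
This bounds $z(\bar x)$ from above. By maximality, $z(\bar x)\ge\max z-\kappa\osc(v-w')$.
\end{proof}

\subsection{Perturbations of the Potential}
For $s\in(0,1]$, let $\omega(s)$ be the supremum of $\osc(w-w')$ over all $\psi$-solutions $w$ and $\psi'$-solutions $w'$ with $\|\psi\|_{\Lip},\|\psi'\|_{\Lip}\le s$. The function $\omega$ is nondecreasing, and it is bounded by Proposition \ref{known}.

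\begin{Pro}\label{stab}
There is $\Lambda\ge1$ such that
\begin{equation}\label{iter}
\omega(s)\le\frac{2\Lambda s}\tau\,\omega(\tau)+4\Lambda\,\varpi(\tau)\qquad\text{for }0<\Lambda s\le\tau\le1 .
\end{equation}
If $\cM(W)$ is a singleton, then $\omega(0^+)=0$, and so solutions of \eqref{E} are unique up to constants. If $\varpi=O(\vartheta)$ for a gauge $\vartheta$, then $\omega=O(\vartheta)$.
\end{Pro}

\begin{proof}
Take $w,w',\psi,\psi'$ as in the definition of $\omega(s)$. By Proposition \ref{known}, the function $z=(w-w')^\circ$ satisfies $\|z\|_{\Lip}\le L_1$, where $L_1$ depends only on $H$, $A$ and $W$. Set
\[
\Lambda=L_1+3,\qquad t=\frac\tau\Lambda,\qquad\kappa=\frac st\le1,\qquad\chi=\frac{(1+\kappa)\psi'-\psi}\kappa .
\]
Then $\|\chi\|_{\Lip}\le3t$, so $\phi=tz+\chi$ satisfies $\|\phi\|_{\Lip}\le\tau$. Any $\phi$-solution $v$ therefore has $\osc(v-w')\le\omega(\tau)$.

With $g=R(\psi)-\psi^\circ$ and $g'=R(\psi')-(\psi')^\circ$, the choice of $\chi$ cancels the terms that are linear in $\psi$ and $\psi'$:
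\[
g-(1+\kappa)g'-\kappa\chi^\circ=R(\psi)-(1+\kappa)R(\psi')\le s\,\varpi(s).
\]
Lemma \ref{key} and \eqref{R} now give
\[
\max z\le\frac{\Lambda s}\tau\,\omega(\tau)+\Lambda\varpi(\tau)+\varpi(s).
\]
Exchanging $w$ and $w'$ gives the same bound for $-\min z$, and \eqref{iter} follows.

If $\cM(W)$ is a singleton, let $s\to0$ and then $\tau\to0$ in \eqref{iter}, and use \eqref{single}.

Suppose that $\varpi\le K\vartheta$ on $(0,1]$, and let $a<1$ be the exponent in the definition of a gauge. Choose $\theta\in(0,1/\Lambda]$ with $4\Lambda\theta\le\theta^a$. Since $\vartheta(\theta\tau)\ge\theta^a\vartheta(\tau)$, the ratio $q=\omega/\vartheta$ satisfies
\[
q(\theta\tau)\le\tfrac12q(\tau)+4\Lambda K\theta^{-a}\qquad\text{for }\tau\in(0,1].
\]
As $q$ is bounded on $[\theta,1]$, it is bounded on $(0,1]$.
\end{proof}

\subsection{Approximate Solutions}
We next allow errors that are small only in the uniform norm.

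\begin{Pro}\label{approx}
Suppose that $\varpi=O(\vartheta)$ for a gauge $\vartheta$, and let $u$ solve \eqref{E}. For each $L>0$ there is $C$ with the following property. If $\underline w$ and $\overline w$ are $L$-Lipschitz and
\[
G[\underline w]\le\eta,\qquad G[\overline w]\ge-\eta,\qquad\|\underline w-\overline w\|_\infty\le\eta,
\]
then $\osc(\underline w-u)\le C\big(\vartheta(\tau)+\eta/\tau\big)$ for every $\tau\in(0,1]$.
\end{Pro}

\begin{proof}
Let $z_1=(\underline w-u)^\circ$ and $z_2=(u-\overline w)^\circ$. Then $\|z_i\|_{\Lip}\le L_2$ for some $L_2\ge1$ depending only on $L$ and $u$. Apply Lemma \ref{key} to the pairs $(\underline w,u)$ and $(u,\overline w)$, with $t=\tau/L_2$, $\kappa=1/2$ and $\chi=0$. This gives
\begin{align*}
\max z_1&\le\tfrac12\omega(\tau)+L_2\varpi(\tau)+2\eta/t,\\
\max z_2&\le\tfrac12\big(\omega(\tau)+\osc z_2\big)+L_2\varpi(\tau)+3\eta/t .
\end{align*}
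Since $z_1+z_2=(\underline w-\overline w)^\circ$, we have
\[
\osc z_1\le\max z_1+\max z_2+2\eta,\qquad\osc z_2\le\osc z_1+2\eta .
\]
Combine these inequalities, absorb $\frac12\osc z_1$ into the left side, and use Proposition \ref{stab}.
\end{proof}

\section{Gaussian Perturbations of the Potential}\label{sec4}
In this section we use only that $c$ is convex and $1$-Lipschitz on $C(\T^n)$.

\subsection{Second Differences in All Directions}
The following lemma is a finite difference version of the Gaussian identity $\E\,\Delta\Phi(\Gamma)=\E\,\Gamma\cdot\nabla\Phi(\Gamma)$. What matters for us is that the supremum is inside the expectation.

\begin{Lem}\label{second}
Let $\cP$ be a finite-dimensional subspace of $C(\T^n)$ with the $L^2$ inner product, and let $\Gamma$ be a standard Gaussian vector in $\cP$. For $W_0\in C(\T^n)$ and $a,h>0$,
\[
\E\sup\big\{S_{W_0+a\Gamma}(\phi):\phi\in\cP,\ \|\phi\|_{L^2}\le h\big\}\le\frac{\pi h^2}{2a}\,\E\|\Gamma\|_\infty .
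\]
\end{Lem}

\begin{proof}
Let $\Gamma'$ be an independent copy of $\Gamma$, with expectation $\E'$, and let $b=h\sqrt{\pi/2}$. For a unit vector $e\in\cP$, the conditional mean of $b\Gamma'$ on the event $\{\pm\langle\Gamma',e\rangle>0\}$ is $\pm he$. By Jensen's inequality,
\[
S_W(he)\le2\big(\E'c(W+b\Gamma')-c(W)\big)\qquad\text{for every }W\in C(\T^n).
\]
The right side does not depend on $e$. By convexity, it bounds $S_W$ on the whole ball of radius $h$ in $\cP$.

Take $W=W_0+a\Gamma$. Since $a\Gamma+b\Gamma'$ has the law of $\sqrt{a^2+b^2}\,\Gamma$, the expectation of the right side is
\[
2\,\E\Big[c\big(W_0+\sqrt{a^2+b^2}\,\Gamma\big)-c(W_0+a\Gamma)\Big]\le2\big(\sqrt{a^2+b^2}-a\big)\E\|\Gamma\|_\infty\le\frac{b^2}a\,\E\|\Gamma\|_\infty .\qedhere
\]
\end{proof}

\subsection{The Almost Sure Modulus of Differentiability}
For $j\ge1$, let $\cP_j$ be the space of real trigonometric polynomials with frequencies $|\ell|\le2^j$. Let $\Gamma_j$ be independent standard Gaussian vectors in $\cP_j$. Each $\Gamma_j(x)$ has variance $\dim\cP_j\le C2^{jn}$. By Bernstein's inequality, $\|\Gamma_j\|_\infty$ is at most twice the maximum of $|\Gamma_j|$ on a grid of $C2^{jn}$ points. Hence
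\begin{equation}\label{sup}
\E\|\Gamma_j\|_\infty\le C\sqrt j\,2^{jn/2}.
\end{equation}
Define
\[
\Gamma=\sum_{j\ge1}a_j\Gamma_j,\qquad
a_j=\begin{cases}j^{-2}\,2^{-j(k+n/2)}&\text{if }X=C^k(\T^n),\\ e^{-2\rho2^j}&\text{if }X=\cA_\rho .\end{cases}
\]
On $\cP_j$ we have $\|\cdot\|_{C^k}\le C2^{jk}\|\cdot\|_\infty$ and $\|\cdot\|_{\cA_\rho}\le C2^{jn}e^{\rho2^j}\|\cdot\|_\infty$. So $\sum_ja_j\E\|\Gamma_j\|_X<\infty$, and the series converges in $X$ almost surely.

\begin{Pro}\label{gauss}
Let $W_0\in X$ and $W=W_0+\Gamma$. Almost surely, as $t\to0^+$,
\[
\varpi_W(t)=\begin{cases}O\big(t^{1/(k+n-1)}|\log t|^7\big)&\text{if }X=C^k(\T^n),\\ O\big(1/|\log t|\big)&\text{if }X=\cA_\rho .\end{cases}
\]
Consequently, these bounds hold for almost every $W\in X$.
\end{Pro}

\begin{proof}
Let $\|\phi\|_{\Lip}\le t$. By Jackson's theorem there are $p_j\in\cP_j$ with $\|\phi-p_j\|_\infty\le Ct2^{-j}$. This bound also holds for $p_0:=0$. Since $S_W$ is $2$-Lipschitz and convex, for each $J\ge1$ we have
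\[
S_W(\phi)\le Ct2^{-J}+S_W(p_J)\le Ct2^{-J}+\frac1J\sum_{j=1}^JS_W\big(J(p_j-p_{j-1})\big).
\]
Therefore
\begin{equation}\label{split}
\varpi_W(t)\le C2^{-J}+Y_J(t),
\end{equation}
where
\[
Y_J(t):=\frac1{tJ}\sum_{j=1}^J\sup\big\{S_W(\psi):\psi\in\cP_j,\ \|\psi\|_{L^2}\le CJt2^{-j}\big\}.
\]
Apply Lemma \ref{second} to the $j$-th term, conditionally on $(\Gamma_i)_{i\ne j}$. By \eqref{sup},
\[
\E Y_J(t)\le CtJ\sum_{j=1}^J\frac{\sqrt j\,2^{j(n/2-2)}}{a_j}.
\]

If $X=C^k(\T^n)$, the right side is at most $CtJ^52^{J(k+n-2)}$. Choose $t_J=2^{-J(k+n-1)}$. Then $\sum_JJ^{-7}2^JY_J(t_J)$ has finite expectation. By \eqref{split}, almost surely $\varpi_W(t_J)=O(J^72^{-J})$.

If $X=\cA_\rho$, the right side is at most $Cte^{3\rho2^J}$. Choose $t_J=e^{-4\rho2^J}$. Then $\sum_J2^JY_J(t_J)$ has finite expectation, and almost surely $\varpi_W(t_J)=O(2^{-J})$.

In both cases, the monotonicity of $\varpi_W$ gives the stated bound for $t\in(t_{J+1},t_J]$. The set of potentials satisfying it is Borel, because $W\mapsto\varpi_W(t_J)$ is continuous for each $J$.
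\end{proof}

\begin{Rem}
Let $\|\psi\|_{\Lip}\le t$, $\mu\in\cM(W)$ and $\mu'\in\cM(W+\psi)$. For $\|\phi\|_{\Lip}\le1$,
\[
t\int\phi\diff(\mu'-\mu)\le R(\psi+t\phi)-R(\psi)\le2t\,\varpi_W(2t).
\]
So projected Mather measures are H\"older continuous, in the Kantorovich distance, at almost every $W\in C^k(\T^n)$. For H\"older estimates of this kind under a Diophantine assumption, see \cite{SZZ}.
\end{Rem}

\section{Time Oscillations via the Adjoint Method}\label{sec5}
The next estimate shows that solutions of \eqref{C} become approximate solutions of \eqref{E}. We use the adjoint method of Evans \cite{Evans} and the scheme of Cagnetti, Gomes, Mitake and Tran \cite{CGMT}. We combine it with a second derivative estimate in the style of \cite{EG} and with an entropy identity for the adjoint density. Entropy estimates were used for vanishing viscosity rates in \cite{CD}.

\begin{Pro}\label{time}
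Suppose that $D^2_{pp}H$ is positive definite and $W,g\in C^2(\T^n)$. Then \eqref{C} has a unique solution $v\in\Lip(\T^n\times[0,\infty))$, and
\[
\|v(\cdot,t)-v(\cdot,T)\|_\infty\le CT^{-1/2}\qquad\text{for }T\ge2,\ |t-T|\le1 .
\]
\end{Pro}

\begin{proof}
\textbf{Step 1. Regularization.} Absorb $W-c(W)$ into $H$; this preserves (H1). Mollify $H$, $A$ and $g$ at scale $\vep$, and add $\vep I_n$ to $A$. The constants in (H1), the $C^2$ bounds for $A$ and $g$, and the local $C^2$ and convexity bounds for $H$ are uniform in $\vep$. Subtract the new ergodic constant, which is bounded uniformly in $\vep$, from the new Hamiltonian.

We keep the same letters for the regularized data. Let $u$ be a smooth solution of $F[u]=0$, and let $v$ be the smooth solution of $v_s+F[v]=0$ with $v(\cdot,0)=g$. All constants below are independent of $\vep$. Set
\[
b=D_pH(x,Dv),\qquad\cL\varphi=\varphi_s+b\cdot D\varphi-\tr(AD^2\varphi),\qquad B^l=\Sigma_{x_l}\Sigma .
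\]
For symmetric matrices $M$ we have
\begin{equation}\label{B}
\tr(A_{x_l}M)=2\tr(B^lM),\qquad\text{and moreover}\qquad|DB^l|\le C .
\end{equation}
To see the bound, note that
\[
\Sigma_{x_lx_j}\Sigma+\Sigma\,\Sigma_{x_lx_j}=A_{x_lx_j}-\Sigma_{x_l}\Sigma_{x_j}-\Sigma_{x_j}\Sigma_{x_l}
\]
is bounded. In an eigenbasis of $\Sigma$, whose eigenvalues are positive, each entry of $\Sigma_{x_lx_j}\Sigma$ is at most the corresponding entry of the left side in absolute value.

Since $\cL v_s=0$ and $g$ is bounded in $C^2$, we have $|v_s|\le C$. Thus $|H(x,Dv)|\le C(1+|\Sigma D^2v|)$. At a maximum point of $|Dv|^2$ with $s>0$, the differentiated equation, (H1) and \eqref{B} give
\[
|\Sigma D^2v|^2\le C|Dv|\big(1+|H(x,Dv)|+|\Sigma D^2v|\big).
\]
Hence $|H(x,Dv)|\le C(1+|Dv|)$ at that point. By superlinearity, $|Dv|\le C$ everywhere, so $v$ exists for all times. The same argument gives $|Du|\le C$. Normalizing $u(0)=0$, we get $|v-u|\le C$ by comparison.

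By these bounds and stability, the subtracted constants tend to $0$ with $\vep$. The regularized solutions converge locally uniformly to a Lipschitz solution of \eqref{C}, which is unique by comparison. It therefore suffices to prove the estimate for the regularized problem.

\smallskip\noindent\textbf{Step 2. The adjoint equation.} Fix $x_0\in\T^n$, $T\ge2$ and $|t-T|\le1$. Let $\theta$ be the periodized Gaussian density with center $x_0$ and covariance $T^{-2}I_n$. Then
\begin{equation}\label{theta}
\theta\le CT^n,\qquad\int|D\theta|\diff x\le CT,\qquad\int\operatorname{dist}(x,x_0)\,\theta\diff x\le C/T .
\end{equation}
Let $m$ solve
\[
-m_s-\Div(bm)-\sum_{i,j}(a_{ij}m)_{x_ix_j}=0\quad\text{in }\T^n\times(0,t),\qquad m(\cdot,t)=\theta .
\]
Each $m(\cdot,s)$ is a smooth positive probability density. Write $\langle\varphi\rangle=\frac1t\int_0^t\!\int\varphi m\diff x\diff s$. For smooth $\varphi$,
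\begin{equation}\label{dual}
\frac{\diff}{\diff s}\int\varphi m\diff x=\int(\cL\varphi)m\diff x .
\end{equation}

\smallskip\noindent\textbf{Step 3. Two integral bounds.} We claim that
\[
Q:=\big\langle|D^2v|^2\big\rangle\le C,\qquad I:=\big\langle|\Sigma D\log m|^2\big\rangle\le C .
\]
Integration by parts gives
\[
\frac{\diff}{\diff s}\int m\log m\diff x=\int\Big(|\Sigma D\log m|^2-\Div b-\sum_{i,j}(a_{ij})_{x_ix_j}\Big)m\diff x .
\]
The entropy is nonnegative at $s=0$ and at most $C\log T$ at $s=t$. Also $|\Div b|\le C(1+|D^2v|)$. Therefore
\begin{equation}\label{I}
I\le C\big(1+Q^{1/2}\big).
\end{equation}

Let $\nu>0$ be a lower bound for $D^2_{pp}H$ on a ball of momenta containing the ranges of $Dv$ and $Du$. Applying $\Delta$ to the equation and using \eqref{B}, we find
\[
\cL\Delta v+\nu|D^2v|^2\le C\big(1+|D^2v|\big)+4\sum_{l,i,j}B^l_{ij}\,v_{x_lx_ix_j}.
\]
By \eqref{dual} and \eqref{theta},
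\[
|\langle\cL\Delta v\rangle|\le\frac1t\Big(\Big|\int Dv(\cdot,t)\cdot D\theta\diff x\Big|+\|\Delta g\|_\infty\Big)\le C .
\]
In the third order term, integrate by parts in $x_j$. Since $|DB^l|\le C$ and $|B^lDm|\le C|\Sigma Dm|$, its average is at most $CQ^{1/2}(1+I^{1/2})$. With \eqref{I}, we obtain $\nu Q\le C(1+Q^{3/4})$. This proves the claim.

\smallskip\noindent\textbf{Step 4. Conclusion.} The function $z=v-u$ satisfies
\[
\cL z=H(x,Du)-H(x,Dv)+b\cdot Dz\ge\tfrac\nu2|Dz|^2 .
\]
Since $z$ is bounded, \eqref{dual} gives $\langle|Dz|^2\rangle\le C/T$. Next, $\cL v_s=0$, so $\int v_sm\diff x$ does not depend on $s$. Hence
\[
\int v_s(\cdot,t)\,\theta\diff x=\langle v_s\rangle=\big\langle\tr(AD^2z)\big\rangle-\big\langle H(x,Dv)-H(x,Du)\big\rangle .
\]
Integrating by parts once in the first term, we get
\[
\Big|\int v_s(\cdot,t)\,\theta\diff x\Big|\le C\big\langle|Dz|^2\big\rangle^{1/2}\big(1+I^{1/2}\big)\le CT^{-1/2}.
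\]
This holds for all $t\in[T-1,T+1]$ with the same $\theta$. Integrating in $t$ and using the last bound in \eqref{theta}, we conclude that $|v(x_0,t)-v(x_0,T)|\le CT^{-1/2}$.
\end{proof}

\section{Proof of the Main Results}\label{sec6}

\subsection{The Rate in the Vanishing Discount Limit}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (a). By \eqref{single}, $\cM(W)=\{\mu\}$. Put
\[
\sigma=\partial_rf(\cdot,0)>0,\qquad\psi_\lambda=f(\cdot,\lambda u_\lambda)+\lambda V .
\]
We have $f(x,r)=r\int_0^1\partial_rf(x,sr)\diff s$, and $\partial_rf$ is locally Lipschitz. So Proposition \ref{known}(2) gives
\[
\|\psi_\lambda\|_{\Lip}\le C\lambda,\qquad\|\psi_\lambda-\lambda(\sigma u_\lambda+V)\|_\infty\le C\lambda^2 .
\]
Equation \eqref{El} says that $u_\lambda$ is a $\psi_\lambda$-solution and that
\begin{equation}\label{same}
c(W+\psi_\lambda)=c(W).
\end{equation}
The first fact gives $\osc(u_\lambda-u_0)\le\omega(C\lambda)$ for small $\lambda$. The second gives $\int\psi_\lambda\diff\mu=-R(\psi_\lambda)$. By \eqref{R} and \eqref{norm},
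\[
\Big|\int\sigma(u_\lambda-u_0)\diff\mu\Big|\le C\varpi_W(C\lambda)+C\lambda .
\]
Since $\sigma$ is positive, it follows that
\[
\|u_\lambda-u_0\|_\infty\le\omega(C\lambda)+C\varpi_W(C\lambda)+C\lambda .
\]
A gauge satisfies $\vartheta(C\lambda)=O(\vartheta(\lambda))$ and $\lambda=O(\vartheta(\lambda))$. So Proposition \ref{stab} yields (b). Clearly (b) implies (c).

Assume (c). Fix a solution $u$ of \eqref{E}. Given $\phi\in\Lip(\T^n)$, choose $V=\phi^\circ-u$. Then $u_0=u$ by \eqref{norm}. Using \eqref{same}, we get
\[
R(\lambda\phi)=c\big(W+\lambda(u_0+V)\big)-c\big(W+\lambda(u_\lambda+V)\big)\le\lambda\|u_\lambda-u_0\|_\infty=O\big(\lambda\vartheta(\lambda)\big).
\]
The same applies to $-\phi$. Thus the closed, convex, symmetric sets
\[
K_N=\big\{\phi:S_W(t\phi)\le Nt\,\vartheta(t)\text{ for all }t\in(0,1]\big\},\qquad N\in\mathbb N,
\]
cover the Banach space $\Lip(\T^n)$. By Baire's theorem, some $K_N$ contains a closed ball of radius $r_0>0$ centered at $0$. Then $\varpi_W(r_0t)\le N\vartheta(t)/r_0$ for $t\le1$, which implies (a).
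\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{gauss}, almost every $W\in C^k(\T^n)$ satisfies condition (a) of Theorem \ref{T2} for all the gauges $t^\alpha$ with $0<\alpha<1/(k+n-1)$. Almost every $W\in\cA_\rho$ satisfies it for the gauge $1/\log(e^2+1/t)$.
\end{proof}

\subsection{Other Approximation Procedures}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $W$ satisfy the bound in Proposition \ref{gauss}. Write $\beta=\alpha/(1+\alpha)$, so that $\alpha<1/(k+n-1)$. Apply Proposition \ref{approx} with $\vartheta(t)=t^\alpha$ and $\tau=\eta^{1/(1+\alpha)}$. For any pair $\underline w,\overline w$ as in that proposition, we get
\begin{equation}\label{holder}
\osc(\underline w-u)\le C\eta^\beta
\end{equation}
when $\eta\le1$. For $\eta>1$, the same bound follows from $\Lip(\underline w)\le L$. Taking $\underline w=\overline w=w$ proves (i).

For (ii), the functions $u^\vep$ are equi-Lipschitz by Proposition \ref{known}. Let $\underline w$ and $\overline w$ be the sup- and inf-convolutions of $u^\vep$ with parameter $\sqrt\vep$. Both are within $C\sqrt\vep$ of $u^\vep$. By Lemma \ref{conv},
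\[
F[\underline w]+W\le c^\vep+C\sqrt\vep,\qquad F[\overline w]+W\ge c^\vep-C\sqrt\vep .
\]
Then \eqref{const} gives $|c^\vep-c(W)|\le C\sqrt\vep$. So \eqref{holder} applies with $\eta=C\sqrt\vep$.

For (iii), let $T\ge2$ and $\delta=2CT^{-1/2}$, with $C$ from Proposition \ref{time}. Define
\[
\underline w(x)=\max_{|t-T|\le1}\big\{v(x,t)-\delta(t-T)^2\big\},\qquad
\overline w(x)=\min_{|t-T|\le1}\big\{v(x,t)+\delta(t-T)^2\big\}.
\]
These functions are Lipschitz uniformly in $T$ and lie within $\delta/2$ of $v(\cdot,T)$. The extrema are attained at interior times. So a test function $\varphi$ for $\underline w$ gives the test function $\varphi+\delta(t-T)^2$ for $v$, and therefore $G[\underline w]\le2\delta$. In the same way, $G[\overline w]\ge-2\delta$. By \eqref{holder},
\[
\osc\big(v(\cdot,T)-u\big)\le CT^{-\beta/2}.
\]
By the comparison principle, the intervals $[\min(v(\cdot,T)-u),\max(v(\cdot,T)-u)]$ are nested as $T$ increases. Their common point is the required constant $c_g$.
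\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\textbf{Step 1. The equation.} In case (i), choose $\tau\in(1,k-1)$ with $\tau(1+\alpha)>k$, and set $\Psi(q)=q^\tau$. Such a $\tau$ exists because $\alpha>1/(k-1)$. In case (ii), set $\Psi(q)=e^{\rho q}/q$.

Choosing the partial quotients inductively, we find an irrational $\xi\in(0,1)$ whose convergents $p_i/q_i$ satisfy $q_{i+1}\asymp\Psi(q_i)$. Put $d(\ell)=\xi\ell_1-\ell_2$ and $\ell^i=(q_i,p_i)$. We regard $\Z^2$ as $\Z^2\times\{0\}\subset\Z^n$. Then $|\ell^i|=q_i$. The standard properties of convergents give, for some $c_0>0$,
\begin{equation}\label{dio}
|d(\ell)|\ge\frac{c_0}{\Psi(|\ell|)}\quad\text{for }\ell\in\Z^2\setminus\{0\},\qquad\lambda_i:=2\pi|d(\ell^i)|\asymp\frac1{\Psi(q_i)} .
\end{equation}

Let $h$ be a smooth, convex, superlinear function on $\R^n$ that vanishes on the closed unit ball. Take
\[
H(p)=(\xi,-1,0,\dots,0)\cdot p+h(p),\qquad A=\operatorname{diag}(0,0,1,\dots,1).
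\]
On functions with $|Du|\le1$, the operator $F$ coincides with
\[
Nu=\xi u_{x_1}-u_{x_2}-\sum_{j\ge3}u_{x_jx_j}.
\]
The semigroup $P_t=e^{-tN}$ acts by convolution with probability measures.

\smallskip\noindent\textbf{Step 2. The linear problem.} We claim that $Nu=\int W\diff x-W$ has a distributional solution $u\in C^1(\T^n)$ with mean zero and $\|Du\|_\infty\le C\|W\|_X$.

Write $W=W'+W''$, where $W'$ is the average of $W$ over $x_3,\dots,x_n$. The heat kernel in these variables gives $\|P_tW''\|_{C^1}\le Ce^{-t}\|W\|_{C^1}$. So $-\int_0^\infty P_tW''\diff t$ solves the equation for $W''$. For $W'$ we use Fourier series, and it suffices to show that
\[
\sum_{\ell\in\Z^2\setminus\{0\}}\frac{|\ell|\,|\widehat W(\ell)|}{|d(\ell)|}\le C\|W\|_X .
\]
In case (ii), this follows directly from \eqref{dio}. In case (i), we use R\"ussmann's argument \cite{Rus}. The numbers $d(\ell)$ with $|\ell|\le2^j$ include $0$ and are $c_02^{-(j+1)\tau}$-separated. Hence $\sum_{0<|\ell|\le2^j}d(\ell)^{-2}\le C4^{j\tau}$. By the Cauchy--Schwarz inequality and Parseval's identity, the shell $2^{j-1}<|\ell|\le2^j$ contributes at most $C2^{j(1+\tau-k)}\|W\|_{C^k}$. This is summable in $j$.

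\smallskip\noindent\textbf{Step 3. The discounted solution.} Let $W$ lie in a ball about $0$ so small that $\|Du\|_\infty\le1/2$. Then
\[
u_\lambda:=u-\lambda\int_0^\infty e^{-\lambda t}P_tu\diff t
\]
satisfies $|Du_\lambda|\le1$ and $\lambda u_\lambda+Nu_\lambda+W=\int W\diff x$. Since $N$ has constant coefficients, mollification and stability show that $u$ and $u_\lambda$ are viscosity solutions of \eqref{E} and \eqref{El}, with $c(W)=\int W\diff x$.

The symbol of $N$ vanishes only at $\ell=0$. So each Fourier coefficient of the equi-Lipschitz family $u-u_\lambda$ tends to zero, and $u_0=u$. The coefficient at $\ell^i$ gives
\[
\|u_{\lambda_i}-u_0\|_\infty\ge\frac{|\widehat u(\ell^i)|}{\sqrt2}=\frac{|\widehat W(\ell^i)|}{\sqrt2\,\lambda_i}.
\]

\smallskip\noindent\textbf{Step 4. Conclusion.} If $\|u_\lambda-u_0\|_\infty=O(\vartheta(\lambda))$, then $W$ belongs to the Borel linear subspace
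\[
X_0=\big\{W\in X:|\widehat W(\ell^i)|=O\big(\lambda_i\vartheta(\lambda_i)\big)\big\}.
\]
The quantity $\lambda_i\vartheta(\lambda_i)\|\cos(2\pi\ell^i\cdot x)\|_X$ is comparable to $q_i^{k-\tau(1+\alpha)}$ in case (i), and to $|\log\lambda_i|\,\vartheta(\lambda_i)$ in case (ii). In both cases it tends to zero. By the uniform boundedness principle, $X_0\ne X$.

Take $W_1\in X\setminus X_0$ and a standard normal variable $\zeta$. Every line in the direction $W_1$ meets $X_0$ at most once. So $\mathbb P(W_0+\zeta W_1\in X_0)=0$ for all $W_0\in X$, and almost every $W$ lies outside $X_0$. \qed

\end{document}
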